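# A short proof that quantitative non-degeneracy of geodesic flows is predominant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canzani and Galkowski proved that, for a predominant $C^\nu$ metric on a closed $d$-manifold, every nearly closed geodesic of length $t$ is non-degenerate, with a bound $\exp(-Ct^\Omega)$. We give a short, self-contained proof. It uses one fixed random conformal factor, a Wronskian identity and a union bound. It gives the smaller exponent $\Omega=1+\log_2(2d(\nu+3))$, and it shows that the conclusion holds with probability one in every conformal class.

## 1. Introduction

Let $M$ be a closed manifold of dimension $d\ge2$, with a fixed compatible smooth structure. Let $\nu\ge3$, and let $\mathscr G^\nu$ be the space of $C^\nu$ metrics on $M$. For $g\in\mathscr G^\nu$, let $\varphi_t$ be the Hamiltonian flow of $\frac12|\xi|_g^2$, and let $X$ be its generator. On the unit cosphere bundle $S^*M$, the flow preserves the splitting
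$$T_\rho S^*M=\mathcal H_\rho\oplus\mathbb RX(\rho),\qquad \mathcal H_\rho=\ker(\xi\,dx)\cap T_\rho S^*M .$$
We embed $T^*M$ smoothly in some $\mathbb R^n$, so that points and tangent vectors can be subtracted. On compact sets, any other choice of distance or norm differs by a bounded factor.

### The known result

*Transition maps* are linear isomorphisms $\mathcal W_{\rho',\rho}:T_\rho S^*M\to T_{\rho'}S^*M$, given on finitely many open sets covering the diagonal. They are Lipschitz in $(\rho',\rho)$, equal the identity when $\rho'=\rho$, and carry $X$ to $X$ and $\mathcal H$ to $\mathcal H$. *Predominance* is an infinite-dimensional analogue of full measure; we recall its definition in Section 6. Put
$$\Omega_\nu=1+\log_2\big[2(d-1)^2(4\max(\nu,4)+2d^2+5d-6)\big].$$

**Theorem A** (Canzani–Galkowski [CG, Theorem 1.3]). *Let $\Omega>\Omega_\nu$. There is a predominant set $G\subset\mathscr G^\nu$ such that, for every $g\in G$ and every family $\mathcal W$ of transition maps, there are $C,c>0$ with the following properties. Put $\beta(t)=C^{-C(t+1)^\Omega-1}$, and let $\rho\in S^*M$.*

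1. *If $|t|\le c$, then $|\varphi_t\rho-\rho|\ge c|t|$.*
2. *If $t>c$ and $|\varphi_t\rho-\rho|<\beta(t)$, then for all $v\in T_\rho S^*M$,*
$$\big|(\mathcal W_{\varphi_t\rho,\rho}-d\varphi_t)v \bmod \mathbb RX\big|\ \ge\ \beta(t)\,\big|v\bmod \mathbb RX\big| .$$

This is the main theorem of [CG]. It implies their bounds on the number of closed geodesics and on the Weyl remainder. To my knowledge, theirs is the only previous proof.

The qualitative predecessor of Theorem A is the bumpy metric theorem [Ab, An]; see also [KT]. Qualitative results for conformal and potential perturbations are in [RR, Be]. Quantitative results for diffeomorphisms are due to Yomdin [Yo] and Kaloshin–Hunt [KH]. Drach and Kaloshin [DK] recently used random conformal factors for a different problem, gaps in the length spectrum in negative curvature.

### What is new

Put
$$N=2d(\nu+3),\qquad \Omega_*=1+\log_2N .$$
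Since $2d\le4(d-1)^2$ and $2d^2+5d-6\ge12$, we have $\Omega_*\le\Omega_\nu-1$. Call a metric *good* if there is $C$ such that
$$|\varphi_t\rho-\rho|+|d\varphi_t w-w|\ \ge\ t\,e^{-C(1+t)^{\Omega_*}}\tag{1}$$
for all $t>0$, all $\rho\in S^*M$ and all unit vectors $w\in\mathcal H_\rho$.

**Theorem 1.** *Let $f_\sigma\in C^\nu(M)$ be the random function defined in (2) below, which does not depend on any metric. For every $g\in\mathscr G^\nu$ and every $\varepsilon>0$, the metric $e^{2\varepsilon f_\sigma}g$ is almost surely good.*

**Corollary 2.** *Theorem A holds for every $\Omega\ge\Omega_*$, with $G$ the set of good metrics.*

Besides lowering the exponent, this settles two points left open in [CG]. The exceptional parameters have measure exactly zero (see [CG, §2.2]), and conformal perturbations suffice (see the last remark of [CG, §1]). We do not reach the exponents arbitrarily close to $1$ that are conjectured there.

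The main contribution is the proof, which occupies Sections 2–5. It makes three simplifications.

* **There is no induction on length** (compare [CG, §8]). We perturb once, and treat iterated orbits by passing to the first very close return.
* **There is no control theory or volume estimate in the symplectic group** (compare [CG, §§5, 7, 9 and both appendices]). We use $2d-1$ parameters to move the endpoint of an orbit, and one parameter to focus it. The only computation takes place along a straight line in $\mathbb R^d$.
* **There are no systems of Poincaré sections** (compare [CG, §§6, 10]). We use the flow at fixed times.

Several ideas are borrowed. The distinction between simple and iterated almost periodic orbits is from [Yo]. The use of roots of unity, and of a ball that the geodesic visits once, follows [CG]. Product measures and union bounds are used as in [KH]. Splitting an iterate over roots of unity goes back to Bott [Bo], and the Wronskian argument is Sturm's comparison argument.

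## 2. The random metric

Fix finitely many smooth charts, each defined near $\{|x|\le3\}$, whose unit balls cover $M$. A *grid ball* is a coordinate ball $B=\{|x-x_B|<r_B\}$ in one of these charts, with
$$r_B\in\{\tfrac12,\tfrac14,\dots\},\qquad x_B\in\tfrac{r_B}{d}\mathbb Z^d,\qquad |x_B|\le2 .$$
Its *core* is $\{|x-x_B|\le r_B/2\}$. There are $O(r^{-d})$ grid balls of radius $r$. They have bounded overlap, and their cores cover $M$.

Fix $\chi\in C_c^\infty(\{|x|<1\})$ with $\chi\ge0$ and $\chi=1$ on $\{|x|\le\frac12\}$. Let $\mathcal P$ be the space of real polynomials of degree at most $2$ on $\mathbb R^d$, with a Euclidean norm. For each grid ball $B$, choose $\sigma_B$ uniformly in the closed unit ball of $\mathcal P$, independently. Let $\Sigma$ be the space of all such $\sigma=(\sigma_B)$, and put
$$f_\sigma=\sum_B r_B^{\nu+1}\,(\chi\sigma_B)\Big(\frac{x-x_B}{r_B}\Big).\tag{2}$$
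The balls of radius $r$ contribute at most $Cr\sup_B|\sigma_B|$ to the $C^\nu$ norm. So the series converges in $C^\nu$, uniformly in $\sigma$, and
$$\|f_\sigma-f_{\sigma'}\|_{C^\nu}\le C\sup_B|\sigma_B-\sigma_B'|.\tag{3}$$

Until the end of Section 5, fix $g$ and $\varepsilon$, and write $g_\sigma=e^{2\varepsilon f_\sigma}g$. The symbols $\varphi_t$, $S^*M$ and $\mathcal H$ now refer to $g_\sigma$.

The metrics $g_\sigma$ form a compact subset of $\mathscr G^3$. Multiplying a metric by a constant only rescales time and momenta, so it does not affect goodness. We may therefore assume that every $g_\sigma$ has injectivity radius greater than $2$. The following standard facts then hold uniformly in $\sigma$.

* **(F1)** On $\{|\xi|\le2\}$, the first and second derivatives of $(t,\rho)\mapsto\varphi_t\rho$ are at most $Ce^{C|t|}$. This is Gronwall's inequality, since $X$ is $C^2$.
* **(F2)** Geodesic arcs of length $2$ are minimizing. In particular, $|\varphi_t\rho-\rho|\ge|t|/C$ for $|t|\le2$ and $\rho\in S^*M$.
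* **(F3)** The map $(x,\xi)\mapsto(x,\exp_x\xi)$ is bi-Lipschitz on $\{|\xi|\le1\}$.

Fix $K$ such that $K^{-1}|v|\le|v|_{g_\sigma}\le K|v|$ in all the charts, and put $\tau=2K$. Then a closed grid ball of radius $r$ has $g_\sigma$-diameter at most $\tau r$.

**Notation.** The letter $T$ denotes a positive integer. We write $\lesssim$ for an inequality that holds **up to a factor $e^{CT}$**. The constants $C$ depend only on $g$, $\varepsilon$ and the fixed choices above.

For a pair $W=(\rho,w)$ with $\rho\in S^*M$ and $w\in\mathcal H_\rho\otimes\mathbb C$, and for $\omega\in\mathbb C$, put
$$\Phi_tW=(\varphi_t\rho,d\varphi_tw),\qquad \omega W=(\rho,\omega w),\qquad |W-W'|=|\rho-\rho'|+|w-w'| .$$
The map $\Phi_t$ commutes with multiplication by $\omega$. By (F1), for $|t|\le2T$ it has Lipschitz constant $\lesssim1$ on pairs with $|w|\lesssim1$.

## 3. A computation along a straight line

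A small grid ball, magnified to unit size, is almost flat. This section describes the effect of $\sigma_B$ in that limit.

Let $D\subset\mathbb R^d$ be the closed ball of radius $2+K\tau$ about $0$. For a positive definite matrix function $a\in C^3(D)$ and for $p\in\mathcal P$, let $\Psi_p$ be the time-$\tau$ map of the Hamiltonian
$$\tfrac12e^{-2\chi(x)p(x)}\,a(x)\xi\cdot\xi .$$
For vectors $w=(w_x,w_\xi)\in\mathbb C^{2d}$, put
$$[w,w']=w_\xi\cdot\overline{w'_x}-w_x\cdot\overline{w'_\xi}.$$
Real symplectic matrices preserve this form, and so does multiplication by a complex number of modulus one.

Call a quadruple $(a,z,w,p)$, with $z=(x,\xi)$, *flat* if:

* $p=0$, and $a$ is constant with $K^{-2}\le a\le K^2$;
* $|x|=1$, $a\xi\cdot\xi=1$, and the segment $x+s\,a\xi$, $0\le s\le\tau$, meets the closed ball of radius $\frac12$ about $0$;
* $|w|=1$ and $\xi\cdot w_x=a\xi\cdot w_\xi=0$.

The last condition says that $w$ is a unit vector of $\mathcal H_z\otimes\mathbb C$. Flat quadruples form a compact subset of $C^3(D)\times\mathbb R^{2d}\times\mathbb C^{2d}\times\mathcal P$.

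**Lemma 3.** *For each flat quadruple there are a closed neighbourhood $\mathcal U$, a subspace $V\subset\mathcal P$ of dimension $2d$, and a constant $C$ with the following property. If $(a,z,w,p)$ and $(a,z,w',p')$ lie in $\mathcal U$ and $p-p'\in V$, then*
$$|p-p'|\le C\Big(|\Psi_p(z)-\Psi_{p'}(z)|+\big|[d\Psi_p(z)w,\,d\Psi_{p'}(z)w']-[w,w']\big|\Big).\tag{4}$$

*Proof.* With the other variables fixed, put
$$J(p)=\big(\Psi_p(z),\ [d\Psi_p(z)w,\,d\Psi_{p'}(z)w']\big).$$
Since $d\Psi_{p'}$ is symplectic, (4) says that $|p-p'|\le C|J(p)-J(p')|$.

The Hamiltonian vector field is $C^2$ in $(z,p)$, and it depends continuously in $C^2$ on $a\in C^3$. Hence $dJ(p)$ is continuous in all the variables. Let $L$ be its value at the given flat quadruple, with $w'=w$ and $p'=0$. It suffices to find $V$ on which $L$ is injective. Indeed, on a small product of closed balls $\mathcal U$, the derivative $dJ$ is as close to $L$ as we wish, and the mean value theorem gives (4).

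Choose affine coordinates $(x_1,y)\in\mathbb R\times\mathbb R^{d-1}$ in which $a$ is the identity and the segment is $s\mapsto(s,0)$. This change preserves $\mathcal P$ and $[\,,\,]$. Write $\chi(s)$ for the restriction of $\chi$ to the segment. It is nonnegative, vanishes at $s=0$, and is positive on some interval. Let $V$ consist of the polynomials
$$p=c+(b+x_1b')\cdot y+\theta|y|^2,\qquad c,\theta\in\mathbb R,\quad b,b'\in\mathbb R^{d-1}.$$
Suppose that $p\in V$ and $Lp=0$, and put $u=\chi p$. The first variation of the orbit in the direction $p$ satisfies
$$\delta\dot x=\delta\xi-2u\,e_1,\qquad \delta\dot\xi=\nabla u .$$
It vanishes at $s=0$, and also at $s=\tau$ because $Lp=0$.

*The coefficient $c$.* The first components give $\delta\xi_1=u$ and $\delta\dot x_1=-u=-c\chi$. Thus $c\int_0^\tau\chi=0$, so $c=0$.

*The coefficients $b,b'$.* Now $\delta\ddot y=\chi(s)(b+sb')$, and $\delta y$ and $\delta\dot y$ vanish at both ends. Multiply by $b+sb'$ and integrate by parts twice. This gives $\int_0^\tau\chi\,|b+sb'|^2\,ds=0$, so $b=b'=0$.

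*The coefficient $\theta$.* For $p=\theta|y|^2$, the segment remains an orbit. The linearized flow carries $w$ to $((0,Y_\theta),(0,\dot Y_\theta))$, where $\ddot Y_\theta=2\theta\chi Y_\theta$. Differentiating the Wronskian of $Y_\theta$ and $\overline{Y_0}$ in $s$ gives
$$[d\Psi_pw,\,d\Psi_0w]=[w,w]+2\theta\int_0^\tau\chi\,Y_\theta\cdot\overline{Y_0}\,ds .$$
So the second component of $Lp$ is $2\theta\int_0^\tau\chi|Y_0|^2\,ds$. Since $Y_0$ is a nonzero affine function, $\theta=0$. ∎

## 4. Resonant balls are rare

Let $B$ be a grid ball of radius $r$. Let $g^0$ be the metric obtained from $g_\sigma$ by setting $\sigma_B=0$, and let $\varphi^0$ and $\Phi^0$ be its flows. The two metrics agree outside a compact subset of $B$.

**Definition.** The ball $B$ is *$T$-resonant* for $\sigma$ if there are a pair $W=(\rho,w)$ with $|w|=1$, a time $s\in[0,T]$, and a root of unity $\omega$ of order at most $T$, such that:

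* the geodesic of $\rho$ starts on $\partial B$ and meets the core of $B$ within time $\tau r$;
* $|\Phi_{\tau r}W-\omega\,\Phi^0_{-s}W|\le r^{N-1}$.

In this inequality, $\sigma_B$ affects only the short flow $\Phi_{\tau r}$. The long flow $\Phi^0_{-s}$ does not depend on it.

**Proposition 4.** *There is $\Lambda_0$ such that, if $r\le e^{-\Lambda_0T}$, then $\mathbb P(B\text{ is }T\text{-resonant})\lesssim r^{2d-1}$.*

*Proof.* The event is closed in the product topology, hence measurable. We fix all the coefficients except $\sigma_B$, which fixes $g^0$. Put $\delta=r^{N-1}$.

*Discretize.* The unit covectors over $\partial B$ form a manifold of dimension $2d-2$ that does not depend on $\sigma_B$. Take $\delta$-nets in this manifold and in $[0,T]$. There are at most $T^2$ choices of $\omega$, so we obtain $\lesssim\delta^{-(2d-1)}$ triples $(\rho_0,s_0,\omega)$.

Suppose that $B$ is resonant, and replace $(\rho,s)$ by the nearest net points. By (F1), in the canonical coordinates of the chart of $B$,
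$$|\varphi_{\tau r}\rho_0-\varphi^0_{-s_0}\rho_0|\lesssim\delta,\qquad \big|\big(d\varphi_{\tau r}(\rho_0)-\omega\,d\varphi^0_{-s_0}(\rho_0)\big)w\big|\lesssim\delta|w| .$$
All these points lie over the chart if $\Lambda_0$ is large.

*Magnify.* Replace $(x,\xi)$ by $((x-x_B)/r,\xi)$, and $t$ by $t/r$. This multiplies the symplectic form by a constant, and stretches lengths by factors between $1$ and $1/r$. It turns $\varphi_{\tau r}$ into $\Psi_p$, with
$$a(x)=g^0(x_B+rx)^{-1},\qquad p=\varepsilon r^{\nu+1}\sigma_B .$$
Normalize the magnified vector $w$ to have length one. Then
$$|\Psi_p(z)-z_1|+|(d\Psi_p(z)-\omega Q)w|\lesssim\delta/r.\tag{5}$$
Here $z$, $z_1$ and $Q$ are the magnified versions of $\rho_0$, $\varphi^0_{-s_0}\rho_0$ and $d\varphi^0_{-s_0}(\rho_0)$. They depend on the triple but not on $p$, and $Q$ is a real symplectic matrix.

Cover the flat quadruples, once and for all, by the interiors of finitely many of the sets $\mathcal U$ from Lemma 3. If $r$ is small, then $(a,z,w,p)$ lies in one of them. Indeed, $\|a-a(0)\|_{C^3(D)}$ and $|p|$ are $O(r)$, and $z$ is within $O(\delta/r)$ of the magnified $\rho$. So every sequence of such quadruples with $r\to0$ has a subsequence converging to a flat one.

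*Compare two parameters.* Fix a triple and one of the sets $\mathcal U$. Let $Z$ be the closed set of those $\sigma_B$ for which (5) holds with some unit vector $w$ such that $(a,z,w,p)\in\mathcal U$. Take $\sigma_B,\sigma_B'\in Z$, with corresponding $(p,w)$ and $(p',w')$.

We have $[\omega Qw,\omega Qw']=[w,w']$, and $d\Psi_p$ is bounded on $\mathcal U$. So (5) shows that the right side of (4) is $\lesssim\delta/r$. If $\sigma_B-\sigma_B'\in V$, then Lemma 3 gives
$$|\sigma_B-\sigma_B'|\lesssim\delta r^{-\nu-2}.$$
Thus $Z$ meets every translate of the $2d$-dimensional space $V$ in a set of diameter $\lesssim\delta r^{-\nu-2}$. By Fubini's theorem, $\mathbb P(Z)\lesssim(\delta r^{-\nu-2})^{2d}$.

Summing over the triples and the sets $\mathcal U$, we find that the probability of resonance is
$$\lesssim\delta^{-(2d-1)}(\delta r^{-\nu-2})^{2d}=r^{N-1-2d(\nu+2)}=r^{2d-1}.\qquad∎$$

There are $O(r^{-d})$ grid balls of radius $r$, and $r^{d-1}\le r$. So for $\Lambda\ge\Lambda_0$, the probability that, for some $T$, some grid ball of radius $r\le e^{-\Lambda T}$ is $T$-resonant is at most
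$$\sum_{T\ge1}\ \sum_{\text{dyadic }r\le e^{-\Lambda T}}e^{CT}r\ \le\ 2\sum_{T\ge1}e^{(C-\Lambda)T}.$$
This tends to $0$ as $\Lambda\to\infty$. Hence, for almost every $\sigma$, there is $\Lambda$ such that
$$\text{for every }T\ge1,\text{ no grid ball of radius }r\le e^{-\Lambda T}\text{ is }T\text{-resonant.}\tag{6}$$

## 5. Proof of Theorem 1

Fix $\sigma$ and $\Lambda$ satisfying (6). We show that $g_\sigma$ is good; this part of the argument is deterministic.

Property (6) persists when $\Lambda$ increases. Only finitely many constants $C$ occur below, and none depends on $\Lambda$. We take $\Lambda$ so large that $e^{-\Lambda T}$ outweighs each of the factors $e^{CT}$.

For $t\le1$, inequality (1) follows from (F2). Let $t\ge1$, and put
$$T=\lceil t\rceil,\qquad h(s)=\exp\big(-\Lambda Ts^{\log_2N}\big).$$
Then $h$ is decreasing, $h(2s)=h(s)^N$, and $h(t)\ge\exp(-2\Lambda t^{\Omega_*})$. It therefore suffices to derive a contradiction from
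$$|\varphi_t\rho-\rho|+|d\varphi_tw-w|\le h(t),\qquad w\in\mathcal H_\rho,\quad |w|=1.\tag{7}$$
Write $\rho_s=\varphi_s\rho$, and let $\gamma(s)\in M$ be its base point.

### Step 1. The first very close return

Let $\ell$ be the least $s\in[1,t]$ with $|\rho_s-\rho|\le h(s)$. It exists by (7), and $\ell>2$ by (F2). Put
$$\alpha=h(\ell/2)\le e^{-\Lambda T}.$$
Then $|\rho_\ell-\rho|\le\alpha^N$ and $h(t)\le\alpha^N$. By minimality, $|\rho_s-\rho|>\alpha$ for $1\le s\le\ell/2$. By (F1), it follows that
$$|\rho_s-\rho_{s'}|\gtrsim\alpha\qquad\text{if }1\le|s-s'|\le\ell/2\text{ and }|s|,|s'|\le2T.\tag{8}$$

### Step 2. An approximate eigenvector at time $\ell$

Let $q$ be an integer nearest to $t/\ell$. Then $1\le q\le T$ and $q\ell\le2T$. By (F1) and the triangle inequality,
$$|\rho_{k\ell}-\rho|\lesssim\alpha^N\qquad(0\le k\le q).$$
Hence $|\rho_t-\rho_{q\ell}|\lesssim\alpha^N$. Since $|t-q\ell|\le\ell/2$, estimate (8) forces $|t-q\ell|<1$. Then (F2) gives $|t-q\ell|\lesssim\alpha^N$.

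Let $\Pi_\rho$ be the orthogonal projection of $\mathbb R^n$ onto $\mathcal H_\rho$; it is Lipschitz in $\rho$. Consider the $n\times n$ matrices
$$A_s(\rho)=d\varphi_s(\rho)\Pi_\rho,\qquad P=\Pi_\rho A_\ell(\rho).$$
We have $A_{q\ell}(\rho)=A_\ell(\rho_{(q-1)\ell})\cdots A_\ell(\rho_\ell)A_\ell(\rho)$. Each factor $A_\ell(\rho_{k\ell})=\Pi_{\rho_{(k+1)\ell}}A_\ell(\rho_{k\ell})$ differs from $P$ by $\lesssim\alpha^N$. The factors and $P$ have norm at most $e^{C\ell}$. Telescoping, and using $|t-q\ell|\lesssim\alpha^N$, gives $\|A_t(\rho)-P^q\|\lesssim\alpha^N$. So by (7),
$$|(P^q-I)w|\lesssim\alpha^N .$$

For each $q$-th root of unity $\omega$, put $w_\omega=\frac1q\sum_{k=0}^{q-1}\omega^{-k}P^kw\in\mathcal H_\rho\otimes\mathbb C$. Then
$$\sum_\omega w_\omega=w,\qquad (P-\omega)w_\omega=\frac\omega q(P^q-I)w .$$
Some $w_\omega$ has norm at least $1/q$. For this $\omega$, put $W_0=(\rho,w_\omega/|w_\omega|)$ and $W_s=\Phi_sW_0$. We have shown that
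$$|W_\ell-\omega W_0|\lesssim\alpha^N.\tag{9}$$

### Step 3. A point that the geodesic passes only once

Put $m=T+1$, and $s_i=i/m$ for $0\le i\le m$. Let
$$\eta=\max_i\ \min_{1\le|s-s_i|\le\ell/2}\operatorname{dist}(\gamma(s_i),\gamma(s)).$$
We claim that $\eta\gtrsim\alpha$.

For each $i$, let $s_i'$ attain the minimum. These $m+1$ numbers lie in an interval of length $\ell+1\le m$. So $|s_j'-s_i'|\le1$ for some $i<j$.

The arcs of $\gamma$ from $s_i$ to $s_j$ and from $s_i'$ to $s_j'$ have length at most $1$, and their corresponding endpoints are within distance $\eta$. By (F3), the covectors $(s_j-s_i)\rho_{s_i}$ and $(s_j'-s_i')\rho_{s_i'}$, scaled in the fibres, are within $C\eta$ of each other. The first has length at least $1/m$. Therefore $\rho_{s_i}$ is within $Cm\eta$ of either $\rho_{s_i'}$ or its reverse, where the reverse of $(x,\xi)$ is $(x,-\xi)$.

In the first case, (8) gives $\eta\gtrsim\alpha$. In the second case, flow both covectors for time $(s_i'-s_i)/2$. They become $\rho_{(s_i+s_i')/2}$ and its own reverse, which are at least $1/C$ apart. So $\eta\gtrsim1$. This proves the claim.

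### Step 4. A resonant ball

Let $s_*$ be a point $s_i$ at which the maximum defining $\eta$ is attained. Let $r$ be the largest power of $\frac12$ with $r\le\alpha$ and $\tau r<\min(\eta,1)$. Then
$$\alpha\lesssim r\le e^{-\Lambda T}.$$
Choose a grid ball $B$ of radius $r$ whose core contains $\gamma(s_*)$.

Consider the times $s\in I=[s_*-\ell/2,\,s_*+\ell/2]$ at which $\gamma(s)\in\overline B$. Since $\overline B$ has diameter at most $\tau r<\eta$, they all satisfy $|s-s_*|<1$. Let $s_-$ be the first of them, so that $\gamma(s_-)\in\partial B$. By (F2), they all lie in $[s_-,s_-+\tau r]\subset I$. In particular, $s_*$ lies in this window.

On the rest of $I$, the geodesic stays where $g_\sigma=g^0$. So, with $\zeta=s_*+\ell/2-s_--\tau r$,
$$W_{s_*+\ell/2}=\Phi^0_\zeta\,\Phi_{\tau r}W_{s_-},\qquad W_{s_*-\ell/2}=\Phi^0_\zeta\,\Phi^0_{-(\ell-\tau r)}W_{s_-}.$$
Apply $\Phi_{s_*-\ell/2}$ to (9), and then apply $\Phi^0_{-\zeta}$. This gives
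$$\big|\Phi_{\tau r}W_{s_-}-\omega\,\Phi^0_{-(\ell-\tau r)}W_{s_-}\big|\lesssim\alpha^N\lesssim r^N .$$
The vector part of $W_{s_-}$ has length $\gtrsim1$, so the estimate still holds after we normalize that vector. Since $r\le e^{-\Lambda T}$, the left side is then at most $r^{N-1}$.

Thus $B$ is $T$-resonant, which contradicts (6). This proves Theorem 1. ∎

## 6. Proof of Corollary 2

**Predominance.** We recall the definition from [CG, §2.2]. A set of metrics is *bounded* if it is bounded in $C^\nu$ and uniformly positive definite. The parameter space $\Sigma$ is a countable product of unit balls in a fixed Euclidean space. It carries the sup norm and the product of the uniform probability measures.

A *family of probing maps* consists of continuous maps $F_\varepsilon:\mathscr G_\varepsilon\times\Sigma\to\mathscr G^\nu$, $0<\varepsilon<1$, where the closed bounded sets $\mathscr G_\varepsilon$ increase to $\mathscr G^\nu$ as $\varepsilon\to0$. Each $F_\varepsilon$ satisfies $F_\varepsilon(g,0)=g$. As a map into $C^{\nu-1}$, it is Lipschitz and differentiable in $g$. Moreover, the following three quantities tend to $0$ with $\varepsilon$, uniformly in $\sigma$ and in $g$ in bounded sets:
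$$\|F_\varepsilon(g,\sigma)-g\|_{C^\nu},\qquad \operatorname{Lip}_{\Sigma\to C^{\nu-1}}F_\varepsilon(g,\cdot),\qquad \|D_gF_\varepsilon-I\|_{C^{\nu-1}\to C^{\nu-1}}.$$
A Borel set $G$ is *predominant* if, for some such family, $\mathbb P(F_\varepsilon(g,\sigma)\notin G)\to0$ as $\varepsilon\to0$, uniformly for $g$ in bounded sets.

Take any such exhaustion $\mathscr G_\varepsilon$, and put $F_\varepsilon(g,\sigma)=e^{2\varepsilon f_\sigma}g$. This map is linear in $g$. By (3), it is Lipschitz into $C^\nu$, and the three quantities above are $O(\varepsilon)$.

For fixed $C$, condition (1) is closed in $\mathscr G^\nu$. So the set $G$ of good metrics is a countable union of closed sets. By Theorem 1, $\mathbb P(F_\varepsilon(g,\sigma)\notin G)=0$ for all $g$ and $\varepsilon$. Hence $G$ is predominant.

**The estimates.** Let $g$ be good, and let $\kappa(t)$ denote the right side of (1). Part 1 of Theorem A holds for small $c$, because short geodesics minimize.

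For part 2, write $v=w+\lambda X$ with $w\in\mathcal H_\rho$, and abbreviate $\mathcal W=\mathcal W_{\varphi_t\rho,\rho}$. Then
$$(\mathcal W-d\varphi_t)v=(\mathcal W-d\varphi_t)w\in\mathcal H_{\varphi_t\rho},\qquad |\mathcal Ww-w|\le C_1|\varphi_t\rho-\rho|\,|w| .$$
If $|\varphi_t\rho-\rho|<\beta(t)$, then (1) gives
$$|(\mathcal W-d\varphi_t)v|\ge\big(\kappa(t)-(1+C_1)\beta(t)\big)|w| .$$
On $\mathcal H$, the norm is uniformly equivalent to the quotient norm modulo $\mathbb RX$. Since $\Omega\ge\Omega_*$, we can make $\inf_{t>c}\kappa(t)/\beta(t)$ as large as we like by increasing the constant $C$ in $\beta$. This proves part 2. ∎

## 7. Closed geodesics and the Weyl law

For completeness, we deduce the two applications in [CG], with the new exponent. The argument follows [CG, §3], which adapts [DZ].

**Proposition 5.** *Let $g$ be good, and let $t_0>0$ be smaller than its injectivity radius. There is $C$ such that, for all $T\ge1$ and $\delta\ge0$, the set*
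$$\mathcal R(T,\delta)=\{\rho\in S^*M:\ |\varphi_t\rho-\rho|\le\delta\text{ for some }t\in[t_0,T]\}$$
*lies within distance $E\delta$ of a union of at most $E$ orbit segments of length $1$, where $E=\exp(CT^{\Omega_*})$.*

*Proof.* Put $\kappa=\exp(-C'T^{\Omega_*})$. Choose $C'$ so large that $\kappa$ is a lower bound for the right side of (1) on $[t_0,T]$, and outweighs the factors $e^{CT}$ below. We may assume $\delta\le\kappa^2$, since otherwise $E\delta$ exceeds the diameter of $S^*M$ when $C$ is large.

Cut $S^*M\times[t_0,T]$ into $\lesssim\kappa^{-4d}$ cells of diameter at most $\kappa^2$. Suppose that $(\rho,t)$ and $(\rho',t')$ lie in the same cell and both return within $\delta$. Slide $\rho'$ along its orbit, for a time $O(\kappa^2)$, onto a local transversal tangent to $\mathcal H_\rho$ at $\rho$. This multiplies its return distance by a bounded factor. Now $\rho'-\rho=w+O(|w|^2)$ with $w\in\mathcal H_\rho$.

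Put $\Delta=|w|+|t'-t|=O(\kappa^2)$. By Taylor's formula,
$$|(d\varphi_tw-w)+(t'-t)X(\varphi_t\rho)|\lesssim\delta+\Delta^2 .$$
The vector $d\varphi_tw-w$ is within $O(\delta|w|)$ of $\mathcal H_{\varphi_t\rho}$, to which $X$ is uniformly transverse. By (1), it has length at least $\kappa|w|/2$. Hence $\kappa\Delta\lesssim\delta+\kappa^2\Delta$, and so $\Delta\lesssim\delta/\kappa$. One orbit segment therefore suffices for each cell. ∎

**Closed geodesics.** Take $\delta=0$. It follows that a good metric has at most $\exp(CT^{\Omega_*})$ primitive closed geodesics of length at most $T$. This gives [CG, Theorem 1.2].

**The Weyl law.** For $\delta>0$, Proposition 5 gives
$$\operatorname{vol}\mathcal R(T,\delta)\le\delta^{2d-2}\exp(CT^{\Omega_*}).\tag{10}$$
Put $\mathbf T(R)=c(\log R^{-1})^{1/\Omega_*}$. Let $\mathcal N_R$ be the $R$-neighbourhood of the set of $\rho\in S^*M$ such that $\varphi_t(B(\rho,R))$ meets $B(\rho,R)$ for some $t_0\le|t|\le\mathbf T(R)$.

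We use the same spectral input as [CG]. By [CG2, Theorem 2], if $\operatorname{vol}\mathcal N_R=O(1/\mathbf T(R))$ as $R\to0$, then the Weyl remainder is $O(\lambda^{d-1}/\mathbf T(1/\lambda))$. That theorem is stated for smooth metrics. We take from [CG, §3.3] that it applies to $C^\nu$ metrics for all $\nu$ at least some $\nu_0$. This input is used only for the present application.

By (F1), $\mathcal N_R\subset\mathcal R(T,e^{CT}R)$ with $T=\lceil\mathbf T(R)\rceil$. If $c$ is small, then (10) gives $\operatorname{vol}\mathcal N_R=O(R)$. So for $\nu\ge\nu_0$, the Laplace eigenvalues $\lambda_j^2$ of every good metric satisfy
$$\#\{j:\lambda_j\le\lambda\}=(2\pi)^{-d}\operatorname{vol}_{\mathbb R^d}(B_1)\operatorname{vol}_g(M)\,\lambda^d+O\big(\lambda^{d-1}/(\log\lambda)^{1/\Omega_*}\big).$$
This gives [CG, Theorem 1.1].
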